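\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}

\title{Equivariant Higher Analytic Torsion by Rotation and Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of U.~Bunke's formula expressing J.~Lott's
equivariant higher analytic torsion through the equivariant Euler
characteristic. The formula holds as stated in odd dimensions. In even
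dimensions it needs a fixed point term, which the same proof determines.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a compact connected Lie group $G$, its Lie algebra $\g$, and a maximal
torus $\TT$. Write $\tilde I(G)$ for the space of invariant formal power
series on $\g$ modulo constants. By Chevalley's theorem, restriction
identifies it with the Weyl invariant part of $\tilde I(\TT)$.

Lott \cite{lott} attaches to a closed oriented $G$-manifold $M$ its
equivariant higher analytic torsion $T(M)\in\tilde I(G)$
(Definition \ref{def}). We use three facts from his paper. The class $T(M)$
does not depend on the invariant metric used to define it (Cor.~1). It
vanishes if $\dim M$ is even (Prop.~9). For $S^1=\{e^{iy}\}$ acting on
itself it is (Prop.~11)
\[
\tau(y):=T(S^1)=2\sum_{k\ge1}\binom{4k}{2k}\zeta(2k+1)
\Bigl(\frac{y}{8\pi}\Bigr)^{2k}.
\]

The Euler ring $U(G)$ is additively the free abelian group on the orbit
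types $[G/H]$. A compact $G$-manifold $M$ is $G$-homotopy equivalent to a
complex with finitely many cells $G/H_j\times D^{n_j}$, and its equivariant
Euler characteristic is $\chi_G(M)=\sum_j(-1)^{n_j}[G/H_j]$. This invariant
satisfies the inclusion--exclusion formula, and it is compatible with
products and with restriction to closed subgroups \cite[\S\S5, 7]{lueck}.
If all orbits have type $G/H$, then $\chi_G(M)=\chi(M/G)[G/H]$.

Following Bunke \cite{bunke}, put
\[
T_{S^1}[S^1/S^1]:=0,\qquad T_{S^1}[S^1/\Z_n]:=T(S^1/\Z_n)=\tau(ny),
\]
and let $T_G:U(G)\to\tilde I(G)$ be the homomorphism characterized by
\begin{equation}\label{char}
\res^G_S\circ T_G=T_S\circ\res^G_S
\quad\text{for all circle subgroups }S\subset G.
\end{equation}
It is constructed in Lemma \ref{TG}.

We need one more class. The normal representation of $\TT$ at a component
$F$ of the fixed point set $M^\TT$ is a sum of planes. Their weights
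$\alpha_{F,j}$ are nonzero linear forms on the Lie algebra of $\TT$, defined
up to sign. Since $\tau$ is even and the normalizer of $\TT$ permutes the
components, the formula
\[
\res^G_\TT C(M):=\frac12\sum_F\chi(F)\sum_j\tau(\alpha_{F,j})
\]
defines an element $C(M)\in\tilde I(G)$.

\begin{theorem}\label{main}
For every closed oriented $G$-manifold $M$,
\[
T(M)=T_G\,\chi_G(M)+C(M).
\]
\end{theorem}

\begin{kor}\label{cor}
Bunke's formula $T(M)=T_G\,\chi_G(M)$ holds if and only if $C(M)=0$. In
particular it holds whenever $\dim M$ is odd, and in any dimension when
$M^\TT$ is empty.
\end{kor}
\begin{proof}
Each $F$ is closed and has even codimension. Hence $\chi(F)=0$ if $\dim M$
is odd.
\end{proof}

Theorem 1.1 of \cite{bunke} asserts the formula without $C(M)$ in all
dimensions.\footnote{All references to \cite{bunke} are to the arXiv text of
July 1997. We have not compared it with the journal version, and we claim
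no priority for noticing that a restriction is needed.} In that generality
it is false, however the homomorphism is chosen.

\begin{lem}\label{counter}
No homomorphism $U(S^1)\to\tilde I(S^1)$ sends $\chi_{S^1}(M)$ to $T(M)$
for all closed oriented $S^1$-manifolds $M$.
\end{lem}
\begin{proof}
For the rotation of $S^2$ we have
$\chi_{S^1}(S^2)=2\chi_{S^1}(\mathrm{pt})-\chi_{S^1}(S^1)$. But
$T(S^2)=T(\mathrm{pt})=0$, whereas $T(S^1)\ne0$.
\end{proof}

The step of \cite{bunke} which fails for this example is Prop.~6.2(2).
Theorem \ref{main} thus contains every case in which the original statement
is true, and it gives the exact defect in the others. It remains true that
$\chi_G(M)$ determines $T(M)$ once the parity of $\dim M$ is known.

The argument in \cite{bunke} obtains a sum formula by stretching a collar
to infinite length, with heat kernel estimates uniform in the length. The
linear term is treated separately, using a sum formula for equivariant
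Ray--Singer torsion from another paper. The torsion is then extended to
manifolds with corners and computed by induction over orbit types. We keep
from \cite{bunke} the statement of the sum formula, the product and covering
identities, and the reduction to circles, and we prove all of these below.
The two long parts are replaced.
\begin{itemize}
\item The sum formula comes from an exact identity on a fixed compact
manifold. A rotation on two collars deforms one de Rham complex into the
other, and the resulting change of the torsion integrand is a total
derivative. The linear term is zero by symmetry.
\item One invariant Morse function reduces the theorem for $S^1$ to linear
spheres and to manifolds induced from finite subgroups. Only the torsion of
closed manifolds occurs.
\end{itemize}

Both steps have precedents. Gluing formulas were proved by rotating
transmission conditions by Vishik \cite{vishik}, Br\"uning and Lesch
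\cite{bl}, and Lesch \cite{lesch}. Identifying the two Hilbert spaces by a
rotation matrix is a device from relative index theory \cite{bunke95}.
Rigidity of higher torsion under deformations of a flat connection is due to
Bismut and Goette \cite{bg1}, and Proposition \ref{var} is an elementary
identity of that kind. The effect of surgery on cut-and-paste invariants is
classical \cite{kkno}. More general results on higher torsion, with
considerably harder proofs, are the comparison theorems of \cite{bg1,bg2}
and the gluing formulas of \cite{pzz,yan}. Correction terms similar to
$C(M)$ occur in \cite{bg1}. We use no result of the papers cited in this
paragraph.

Section \ref{add} contains the analysis and ends with the sum formula.
Section \ref{prod} treats products and induced manifolds. Theorem \ref{main}
is proved for the circle in Section \ref{surg} and for all $G$ in
Section \ref{gen}.

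\section{Rigidity and additivity}\label{add}

Let $M$ be a closed $G$-manifold with an invariant metric. Fix an element
of $\g$ and let $K$ be its vector field on $M$. On the space $\Omega(M)$ of
complex differential forms let $N$ be the degree operator, $\iota$ the
contraction with $K$, and $L=d\iota+\iota d$ the Lie derivative. As $K$ is a
Killing field, $L^*=-L$. Brackets denote graded commutators, and $\Str$
denotes the supertrace. For $t>0$ and $y\in\C$ set
\begin{equation}\label{uv}
u=\sqrt t\,d-\frac{y}{4\sqrt t}\,\iota,\qquad
v=\sqrt t\,d^*+\frac{y}{4\sqrt t}\,\iota^*,\qquad D=v-u,
\end{equation}
and
\[
\theta(t,y)=\Str(Ne^{D^2}).
\]
This is an entire function of $y$. A subscript $k$ on such a function
denotes the coefficient of $y^k$.

\begin{ddd}[Lott]\label{def}
For $k\ge1$, the value at the chosen element of $\g$ of the degree $k$
component of $T(M)$ is
\[
T_k(M)=-\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}
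\int_0^\infty\theta_k(t)\,t^{z-1}\,dt .
\]
The integral over $(0,1]$ is continued meromorphically from
$\operatorname{Re}z\gg0$. The integral over $[1,\infty)$ converges near
$z=0$ (see Lemma \ref{large}).
\end{ddd}

The definition does not involve the choice of orientation. It is additive
under disjoint unions and compatible with restriction to subgroups. For real
$y$ the operator $D(y)$ is real and $D(y)^*=-D(-y)$. Therefore
$\theta(t,y)=\overline{\theta(t,y)}=\theta(t,-y)$, and
\begin{equation}\label{odd}
T_k(M)=0\quad\text{for odd }k.
\end{equation}

Suppose that the closed oriented $G$-manifold $M=M_1\cup_YM_2$ is the union
of two compact $G$-manifolds along their common boundary $Y$. None of these
need be connected. A tilde denotes the double.

\begin{theorem}[{cf.\ \cite[Thm.~2.2]{bunke}}]\label{sum}
$2T(M)=T(\tilde M_1)+T(\tilde M_2)$.
\end{theorem}

We begin the proof by joining the de Rham complexes of $X=M\sqcup M$ and
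$X'=\tilde M_1\sqcup\tilde M_2$. Choose the metric to be a product on an
invariant collar $(-4,4)\times Y$, with coordinate $r$ and with $M_1$ on the
left. In the second copy of $M$ reverse the coordinate $r$. A form on $X$
then restricts to a pair $(\omega_1,\omega_2)$ of forms on $(-4,4)\times Y$.
This pair continues into $(M_1,M_2)$ on the left and into $(M_2,M_1)$ on the
right. Forms on $X'$ have the same description, with $(M_1,M_2)$ at both
ends.

Let $J(\omega_1,\omega_2)=(-\omega_2,\omega_1)$. Choose a smooth function
$\phi(r)$ equal to $0$ for $r\le-1$ and to $\pi/2$ for $r\ge1$. On
$\Omega(X)$ define
\[
a=d\phi\wedge J,\qquad d_s=d+sa\qquad(0\le s\le1),
\]
where $a=0$ off the collars. On the collars
$d_s=e^{-s\phi J}d\,e^{s\phi J}$. Since $K\phi=0$, we have
\begin{equation}\label{cartan}
d_s^2=0,\qquad [d_s,\iota]=L.
\end{equation}
Use $d_s$ in place of $d$ in (\ref{uv}), and write $D_s$ and $\theta^s$ when
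the parameter matters. A dot denotes $\partial_s$. Put
\[
\delta=\theta^1-\theta^0,\qquad
\beta^s=\Str\bigl((\dot u+\dot v)De^{D^2}\bigr)
=\sqrt t\,\Str\bigl((a+a^*)De^{D^2}\bigr).
\]

The operator $a$ interchanges the two copies of $M$, so it is not local on
$X$. However, $a$ and $a^*$ are bounded on every Sobolev space $H^m$. Thus
$-D_s^2=t(\Delta+R)$, where $\Delta$ is the Laplacian of $X$ and $R$ is a
polynomial in $(s,y/t)$ whose coefficients are bounded from $H^{m+1}$ to
$H^m$ for all $m$. As $\|Re^{-\lambda\Delta}\|=O(\lambda^{-1/2})$ on $H^m$
for $\lambda\to0$, the Volterra series for $e^{-\lambda(\Delta+R)}$
converges. It defines a semigroup on each $H^m$ which is smoothing for
$\lambda>0$, depends holomorphically on the parameters, and obeys Duhamel's
formula.

The rotation $e^{\phi J}$ is $1$ at the left end of the collars and $J$ at
the right end. It therefore extends, by $\pm1$ on the four outer pieces, to
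a unitary map $\Omega(X)\to\Omega(X')$. This map preserves $N$ and $\iota$
and carries $d_1$ to the exterior derivative of $X'$. Hence $\theta^0$ and
$\theta^1$ are the functions $\theta$ of $X$ and of $X'$.

\begin{prop}\label{var}
$(t\partial_t+y\partial_y)\,\partial_s\theta^s=-t\partial_t\beta^s$.
\end{prop}
\begin{proof}
By (\ref{cartan}), $u^2=v^2=-yL/4$. This operator is independent of $s$ and
$t$ and commutes with $N$, $u$ and $v$. Consequently
$[u,\dot u]=[v,\dot v]=0$, and both $u$ and $v$ commute with
$D^2=2u^2-[u,v]$. Moreover
\begin{equation}\label{comm}
[\dot uD,u]=\dot u[D,u]=-\dot uD^2,\qquad
[\dot vD,v]=\dot v[D,v]=\dot vD^2.
\end{equation}
Introduce the pairings
\begin{align*}
\langle A,B\rangle_\lambda&=\int_0^\lambda
\Str\bigl(Ae^{(\lambda-\sigma)D^2}Be^{\sigma D^2}\bigr)\,d\sigma,\\
\{A,B\}&=\partial_\lambda\big|_{\lambda=1}\langle A,B\rangle_\lambda
=\Str(ABe^{D^2})+\langle AD^2,B\rangle_1 .
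\end{align*}
The supertrace vanishes on graded commutators. So both pairings are
antisymmetric on odd operators, and both satisfy the rule
\begin{equation}\label{move}
\langle A,[w,B]\rangle=\langle[A,w],B\rangle
\qquad(A\text{ even},\ B\text{ odd},\ w\in\{u,v\}).
\end{equation}
We have $\theta^s(\lambda t,\lambda y)=\Str(Ne^{\lambda D^2})$. Differentiate
in $s$ by Duhamel's formula, and then in $\lambda$. This gives
\begin{equation}\label{lhs}
(t\partial_t+y\partial_y)\,\partial_s\theta^s
=-\{N,[v,\dot u]+[u,\dot v]\}
=\{\dot u,[N,v]\}+\{\dot v,[N,u]\}.
\end{equation}

Replacing $t$ by $ct$ conjugates $u$ and $\dot u$ by $c^{N/2}$, and it
conjugates $v$ and $\dot v$ by $c^{-N/2}$. A simultaneous conjugation does
not change a supertrace. To compute $t\partial_t\Str(\dot uDe^{D^2})$ we may
therefore keep $u$ and $\dot u$ fixed and replace $v$ by $c^{-N}vc^N$. The
derivatives of $D$ and $D^2$ at $c=1$ are then $-[N,v]$ and $[u,[N,v]]$. By
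(\ref{move}) and (\ref{comm}),
\[
t\partial_t\Str(\dot uDe^{D^2})
=-\Str(\dot u[N,v]e^{D^2})+\langle\dot uD,[u,[N,v]]\rangle_1
=-\{\dot u,[N,v]\}.
\]
Likewise, keeping $v$ and $\dot v$ fixed and replacing $u$ by $c^Nuc^{-N}$,
\[
t\partial_t\Str(\dot vDe^{D^2})
=-\Str(\dot v[N,u]e^{D^2})-\langle\dot vD,[v,[N,u]]\rangle_1
=-\{\dot v,[N,u]\}.
\]
Add these two equations and compare with (\ref{lhs}).
\end{proof}

The next two lemmas control the boundary terms at $t=\infty$ and $t=0$. The
first needs no spectral gap, so jumps in the cohomology of $d_s$ do not
matter.

\begin{lem}\label{large}
As $t\to\infty$ we have $\theta^s_k=O(t^{-k/2})$ and
$\beta^s_k=O(t^{(1-k)/2})$, uniformly in $s$.
\end{lem}
\begin{proof}
Write $D=\sqrt t\,P+B$, where $P=d_s^*-d_s$ is skew-adjoint and
$B=y(\iota+\iota^*)/(4\sqrt t)$. Fix $c>0$ so small that $\|B\|\le1/2$ for
$|y|=c\sqrt t$. All bounds below are uniform in such $y$, in $t\ge1$, and in
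$s$.

The operator $D$ generates a group with $\|e^{xD}\|\le e^{|x|/2}$, and
\[
e^{D^2}=\frac1{\sqrt{4\pi}}\int_\R e^{-x^2/4}e^{xD}\,dx
\]
(see \cite[III.1.3, II.4.9]{en}). Integration by parts shows that
$\|p(D)e^{D^2}\|$ is bounded for each polynomial $p$.

Let $Q=(1-\sqrt t\,P)^{-1}$. Then $\|Q\|\le1$ and
$(1-D)^{-1}=Q(1-BQ)^{-1}$. In the Schatten norm of order $m=\dim M+1$ we get
\[
\|(1-D)^{-1}\|_m\le2\|Q\|_m\le2\|(1-P)^{-1}\|_m .
\]
The right side is bounded, because $P$ differs from the elliptic operator
$d^*-d$ by the bounded operator $s(a^*-a)$. H\"older's inequality now bounds
the trace norm:
\[
\|p(D)e^{D^2}\|_1\le\|(1-D)^{-1}\|_m^m\,\|(1-D)^mp(D)e^{D^2}\|=O(1).
\]
Thus $\theta^s=O(1)$ and $\beta^s=O(\sqrt t)$ on the circle $|y|=c\sqrt t$.
Cauchy's estimate gives the lemma.
\end{proof}

\begin{lem}\label{small}
As $t\to0$, both $\delta_k$ and $\beta^s_k$ are $O(t^\infty)$, uniformly in
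$s$.
\end{lem}
\begin{proof}
By Cauchy's estimate it suffices to bound $\delta$ and $\beta^s$ for
$y=\eta t$, uniformly in $|\eta|=1$. Then $D_s^2=-tA_s$ with $A_s$
independent of $t$, and $A_0$ is a generalized Laplacian on $X$.

Let $g_0=1$ and $g_1=e^{s\phi_1J}$, where $\phi_1\in C_c^\infty(-4,4)$ agrees
with $\phi$ on $[-3,3]$. These are unitary operators on $\Omega(X)$ commuting
with $N$, $\iota$, $a$ and their adjoints. We have $D_s=g_j^{-1}D_0g_j$ on
$U_j$, where $U_0=X\setminus\{|r|\le1\}$ and $U_1=\{|r|<3\}$. Choose
$\rho_j,\psi_j\in C_c^\infty(U_j)$ with $\rho_0+\rho_1=1$ and $\psi_j=1$ near
$\supp\rho_j$. We take each of them to be the same function of $r$ on both
collars. The operator
\[
E_t=\sum_{j=0}^1g_j^{-1}\psi_j\,e^{-tA_0}\rho_j\,g_j
\]
satisfies $E_0=1$ and
\[
(\partial_t+A_s)E_t=\sum_jg_j^{-1}[A_0,\psi_j]\,e^{-tA_0}\rho_j\,g_j .
\]
Off the diagonal, the heat kernel of $A_0$ and all its derivatives are
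$O(t^\infty)$ \cite[Thm.~2.30]{bgv}. Hence the right side is $O(t^\infty)$
as a smoothing operator. By Duhamel's formula so is $e^{-tA_s}-E_t$.
Finally,
\[
\Str(NE_t)=\theta^0,\qquad
\Str\bigl((a+a^*)D_sE_t\bigr)=\Str\bigl((a+a^*)D_0e^{-tA_0}\bigr)=0 .
\]
The last trace vanishes because $a+a^*$ interchanges the two copies of $M$,
while $D_0$ preserves them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
By (\ref{odd}) we may assume $k\ge2$. Take the coefficient of $y^k$ in
Proposition \ref{var} and integrate over $s$:
\[
\frac kt\,\delta_k=-\partial_t\Bigl(\delta_k+\int_0^1\beta_k^s\,ds\Bigr).
\]
By the two lemmas, the expression in parentheses tends to zero as $t\to0$ and
as $t\to\infty$, and the Mellin transform of $\delta_k$ converges near $z=0$.
Therefore
\[
T_k(X')-T_k(X)=-\int_0^\infty\delta_k\,\frac{dt}t=0.\qedhere
\]
\end{proof}

\section{Products and induced manifolds}\label{prod}

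Let $h$ be an isometry of a closed $G$-manifold $M$ which commutes with $G$.
Write $\chi(M,h)$ for its Lefschetz number, and put
$\theta(M,h)=\Str(Nhe^{D^2})$. We have
\[
\partial_y\Str(he^{D^2})=\Str\,[D,h(\partial_yD)e^{D^2}]=0 .
\]
The McKean--Singer formula at $y=0$ thus gives $\Str(he^{D^2})=\chi(M,h)$.
On a Riemannian product, both $N$ and $D^2$ are the sums of the corresponding
operators of the factors. It follows that
\begin{equation}\label{leibniz}
\theta(M\times M',h\times h')
=\theta(M,h)\,\chi(M',h')+\chi(M,h)\,\theta(M',h').
\end{equation}
Taking $h=h'=1$, we obtain for closed oriented $G$-manifolds
\begin{equation}\label{product}
T(M\times M')=T(M)\chi(M')+\chi(M)T(M').
\end{equation}

\begin{lem}\label{induced}
Let $H\subset S^1$ be finite, and let $Z$ be a closed $H$-manifold such that
$M=S^1\times_HZ$ is orientable. Then $T(M)=T_{S^1}\chi_{S^1}(M)$.
\end{lem}
\begin{proof}
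Give $S^1\times Z$ an invariant product metric, with $S^1$ acting on the
first factor. Forms on $M$ are the $H$-invariant forms on $S^1\times Z$.
Rotations of $S^1$ have Lefschetz number zero, so (\ref{leibniz}) yields
\begin{equation}\label{average}
\theta(S^1\times_HZ,1)=\frac1{|H|}\sum_{h\in H}\theta(S^1,h)\,\chi(Z,h).
\end{equation}
Let $H/H_j\times D^{n_j}$ be the cells of a finite $H$-CW structure on $Z$.
By the Hopf trace formula, $\chi(Z,h)=\sum_j(-1)^{n_j}\chi(H/H_j,h)$. Apply
(\ref{average}) to $Z$ and to each $H/H_j$. This gives
$T(M)=\sum_j(-1)^{n_j}T(S^1/H_j)$. The lemma follows, since the cells of $M$
are the $S^1/H_j\times D^{n_j}$.
\end{proof}

\section{Surgery on circle actions}\label{surg}

In this section $G=S^1$. For a closed orientable $S^1$-manifold put
\[
\eps(M)=T(M)-T_{S^1}\chi_{S^1}(M)-C(M).
\]
This is an invariant of equivariant diffeomorphism, additive under disjoint
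unions. We must show that it vanishes.

\begin{lem}\label{rules}
For closed orientable $S^1$-manifolds the following hold.
\begin{enumerate}
\item[(1)] If $M=M_1\cup_YM_2$, then
$2\eps(M)=\eps(\tilde M_1)+\eps(\tilde M_2)$.
\item[(2)] $\eps(M\times M')=\eps(M)\chi(M')+\chi(M)\eps(M')$.
\item[(3)] $\eps(S^1\times_HZ)=0$ if $H$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
We check (1) and (2) for each of the three terms of $\eps$.

(1) For $T$ this is Theorem \ref{sum}. For $\chi_{S^1}$ it is
inclusion--exclusion. For $C$, note that the fixed point set meets the
invariant collar in $(-4,4)\times Y^{S^1}$. So each fixed component $F$ gives
rise to the doubles of $F\cap M_i$ in $\tilde M_i$, with the same normal
weights. Their Euler characteristics add up to $2\chi(F)$.

(2) For $T$ this is (\ref{product}). For $C$ it follows from
$\sum_F\chi(F)=\chi(M)$, since the weights at $F\times F'$ are those at $F$
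together with those at $F'$. In $U(S^1)$ the class $[S^1/S^1]$ is the unit,
and its coefficient in $\chi_{S^1}(M)$ is $\chi(M)$. For finite $H$ and $H'$
we have $[S^1/H][S^1/H']=0$, because $S^1/H\times S^1/H'$ has a single orbit
type and its orbit space is a circle. This gives the rule for
$T_{S^1}\chi_{S^1}$.

(3) There are no fixed points, so this is Lemma \ref{induced}.
\end{proof}

Let $S(V)$ and $B(V)$ denote the unit sphere and the unit ball of an
orthogonal representation $V$. The double of $B(V)$ is $S(V\oplus\R)$.

\begin{lem}\label{spheres}
$\eps(S(V))=0$ for every orthogonal representation $V$ of $S^1$.
\end{lem}
\begin{proof}
If the action is trivial, all three terms of $\eps$ vanish. Otherwise we use
induction on $\dim V\ge2$. If $\dim V=2$, then $S(V)=S^1/\Z_n$, and
Lemma \ref{rules}(3) applies. If $\dim V=3$, then $S(V)$ is a two-sphere
rotating with some weight $n\ge1$. Here
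\[
T=0,\qquad\chi_{S^1}=2[S^1/S^1]-[S^1/\Z_n],\qquad C=\tau(ny),
\]
so $\eps=0$. If $\dim V\ge4$, write $V=V_1\oplus V_2$ with both summands of
dimension at least two. Apply Lemma \ref{rules}(1) to
$S(V)=(S(V_1)\times B(V_2))\cup(B(V_1)\times S(V_2))$:
\[
2\eps(S(V))=\eps\bigl(S(V_1)\times S(V_2\oplus\R)\bigr)
+\eps\bigl(S(V_1\oplus\R)\times S(V_2)\bigr).
\]
The four spheres on the right have smaller dimension than $S(V)$. By
induction and Lemma \ref{rules}(2), the right side is zero.
\end{proof}

We use the following facts of equivariant Morse theory
\cite[\S4]{wasserman}. Every closed $G$-manifold has an invariant function
whose critical set consists of finitely many nondegenerate orbits. When a
proper function of this kind passes a critical value, its sublevel set
changes by the attachment of disjoint handles $G\times_H(B(V)\times B(W))$
along $G\times_H(S(V)\times B(W))$. There is one handle for each critical
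orbit $G/H$ at that level, and $V$ and $W$ are the negative and positive
subspaces of the normal Hessian.

\begin{prop}\label{circle}
Theorem \ref{main} holds for $G=S^1$.
\end{prop}
\begin{proof}
Choose such a function $f$ on $M$, and consider $f(p)+x^2$ on $M\times\R$.
This function is proper and invariant, with finitely many critical orbits,
all nondegenerate. Its regular levels are closed orientable $S^1$-manifolds.
They are empty below $\min f$ and diffeomorphic to $M\sqcup M$ above
$\max f$. It is therefore enough to show that $\eps$ has the same value on
the levels just below and just above a critical value.

These two levels have the form $A\cup P_-$ and $A\cup P_+$, glued along the
boundary, where
\[
P_-=\bigsqcup S^1\times_H\bigl(S(V)\times B(W)\bigr),\qquad
P_+=\bigsqcup S^1\times_H\bigl(B(V)\times S(W)\bigr).
\]
The doubles $\tilde P_\pm$ are disjoint unions of manifolds $S^1\times_HZ$,
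where $Z$ is a product of two linear $H$-spheres. On each of them $\eps$
vanishes. For finite $H$ this is Lemma \ref{rules}(3), and for $H=S^1$ it
follows from Lemmas \ref{spheres} and \ref{rules}(2). By
Lemma \ref{rules}(1), the value of $\eps$ on both levels is
$\frac12\eps(\tilde A)$.
\end{proof}

\section{Passage to general groups}\label{gen}

\begin{lem}\label{TG}
Exactly one homomorphism $T_G:U(G)\to\tilde I(G)$ satisfies (\ref{char}).
\end{lem}
\begin{proof}
The Lie algebras of circle subgroups have dense union in $\g$. They
therefore determine each homogeneous component of a power series, and $T_G$
is unique.

We construct $T_\TT$ first. If $\dim\TT/H=1$, then $H$ is the kernel of a
character whose weight $\alpha$ is unique up to sign, and we put
$T_\TT[\TT/H]=\tau(\alpha)$. In all other cases we put $T_\TT[\TT/H]=0$. For
a circle $S\subset\TT$ we have
\[
\res^\TT_S[\TT/H]=\chi(\TT/HS)\,[S/(S\cap H)].
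\]
If $S\subset H$, both sides of (\ref{char}) vanish on $[\TT/H]$. They also
vanish if $\dim\TT/H\ge2$, since $\TT/HS$ is then a torus of positive
dimension. In the remaining case $\TT/HS$ is a point, and $\alpha$ restricts
to $\pm|S\cap H|\,y$. Both sides then equal $\tau(|S\cap H|\,y)$.

Now let $H\subset G$ be closed. The normalizer of $\TT$ acts on $G/H$, so
$\chi_\TT(G/H)$ is Weyl invariant. As $T_\TT$ commutes with automorphisms of
$\TT$, the series $T_\TT\chi_\TT(G/H)$ is Weyl invariant too. Define
$T_G[G/H]$ to be its extension to $\g$. Then (\ref{char}) holds for the
circles in $\TT$. Every circle in $G$ is conjugate to one of these, so it
holds for all circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The action of $\TT$ on $M$ has finitely many isotropy groups. Let
$S\subset\TT$ be a circle contained in none of the proper ones. Then
$M^S=M^\TT$, so $\res^G_SC(M)$ is the class $C$ of the $S$-manifold $M$. By
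(\ref{char}) and Proposition \ref{circle},
\[
\res^G_S\bigl(T(M)-T_G\chi_G(M)-C(M)\bigr)=0 .
\]
The Lie algebras of these circles are the rational lines lying in none of
finitely many proper subspaces. Their union is dense in the Lie algebra of
$\TT$. Hence $T(M)-T_G\chi_G(M)-C(M)$ restricts to zero on $\TT$, and so it
is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgv} N.~Berline, E.~Getzler and M.~Vergne,
\emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{bg1} J.-M.~Bismut and S.~Goette,
\emph{Families torsion and Morse functions}, Ast\'erisque 275 (2001).

\bibitem{bg2} J.-M.~Bismut and S.~Goette, Equivariant de Rham torsions,
\emph{Ann. of Math.} 159 (2004), 53--216.

\bibitem{bl} J.~Br\"uning and M.~Lesch, On the $\eta$-invariant of certain
nonlocal boundary value problems, \emph{Duke Math. J.} 96 (1999), 425--468.

\bibitem{bunke95} U.~Bunke, A $K$-theoretic relative index theorem and
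Callias-type Dirac operators, \emph{Math. Ann.} 303 (1995), 241--279.

\bibitem{bunke} U.~Bunke, Equivariant higher analytic torsion and
equivariant Euler characteristic, arXiv:dg-ga/9707005 (1997). Journal
version: \emph{Amer. J. Math.} 122 (2000).

\bibitem{en} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for
Linear Evolution Equations}, Springer, 2000.

\bibitem{kkno} U.~Karras, M.~Kreck, W.~D.~Neumann and E.~Ossa,
\emph{Cutting and Pasting of Manifolds; SK-Groups}, Publish or Perish, 1973.

\bibitem{lesch} M.~Lesch, A gluing formula for the analytic torsion on
singular spaces, \emph{Anal. PDE} 6 (2013), 221--256.

\bibitem{lott} J.~Lott, Equivariant analytic torsion for compact Lie group
actions, \emph{J. Funct. Anal.} 125 (1994), 438--451.

\bibitem{lueck} W.~L\"uck, \emph{Transformation Groups and Algebraic
$K$-Theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{pzz} M.~Puchol, Y.~Zhang and J.~Zhu, Adiabatic limit, Witten
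deformation and analytic torsion forms, arXiv:2009.13925.

\bibitem{vishik} S.~M.~Vishik, Generalized Ray--Singer conjecture. I.
A manifold with a smooth boundary, \emph{Comm. Math. Phys.} 167 (1995),
1--102.

\bibitem{wasserman} A.~G.~Wasserman, Equivariant differential topology,
\emph{Topology} 8 (1969), 127--150.

\bibitem{yan} J.~Yan, A new proof of gluing formula for analytic torsion
forms, arXiv:2301.02591.

\end{thebibliography}

\end{document}
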